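\documentclass[twocolumn,prd,nofootinbib,eqsecnum]{revtex4}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\def\be{\begin{equation}}
\def\ee{\end{equation}}
\def\P{{\mathbb P}}
\def\E{{\mathbb E}}

\begin{document}

\title{Testing causal set cosmology: No baby universes and a universal attractor}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Two cosmological scenarios have been proposed for the classical sequential growth of causal sets: the birth of baby universes, and the selection of the dynamics by repeated bounces. I examine both for arbitrary couplings. Baby universes occur only in the models that grow forests, and even transient ones have at most a logarithmic volume in the other models. On the other hand, transitive percolation attracts every renormalization trajectory, apart from rare excursions. This answers the question of Dowker and Zalel and proves the conjecture of Martin, O'Connor, Rideout and Sorkin. The logarithmic bounds obtained are of optimal order.
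\end{abstract}

\maketitle

\section{Introduction}

Few approaches to quantum gravity have a dynamics simple enough for their cosmological scenarios to be proved or disproved. Causal set theory does, in the form of the classical sequential growth (CSG) models \cite{RS}. Barrau's overview of cosmological tests \cite{Barrau} presents two scenarios in this framework and leaves both undecided.

The first is Smolin's proposal that black holes give birth to universes with modified couplings \cite{Smolin}. Dowker and Zalel \cite{DZ} described such a birth as a ``partial break''. They asked whether partial breaks occur in any CSG model without involving the whole universe, and what the associated renormalization does to the couplings.

The second is Sorkin's proposal that many bounces drive the couplings to special values \cite{Sorkin}. Martin, O'Connor, Rideout and Sorkin \cite{MORS} showed that the fixed points of this flow form a line, known as transitive percolation. They proved convergence under regularity assumptions on the couplings and found a trajectory that does not converge. Ash and McDonald studied the flow through moment problems \cite{AM}. It was conjectured in \cite{MORS} that \emph{every} trajectory is nevertheless attracted to the line in a weakened sense, deviations from it being rare (see also \cite{Surya}).\\

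I address both problems with no assumption on the couplings.
\begin{itemize}
\item Except in forest models, baby universes almost surely do not occur (Theorem~\ref{th1}).
\item They do not occur as large transient structures either. In a universe of $n$ elements, the child or its parent has $O(\ln n)$ elements (Theorem~\ref{th2}).
\item Every trajectory approaches the fixed line along a set of stages of density one. Only $O(\ln n)$ of its first $n$ stages are far from the line, uniformly over all models (Theorems~\ref{th3} and~\ref{th4}).
\item Along the actual random history, all but $O(\ln L)$ of the first $L$ cycles begin like transitive percolation (Theorem~\ref{th5}).
\end{itemize}
Examples show that none of these logarithms can be replaced by a smaller function. The results concern the classical dynamics only, and say nothing about its quantum generalizations.

\section{Sequential growth}

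A causal set, or causet, is a partial order $\prec$ in which each element has finitely many ancestors. A CSG model is specified by couplings $t_0>0$ and $t_k\geq0$, $k\geq 1$. Let $[n]=\{1,\dots,n\}$ and let $C_n$ be the causet formed by the first $n$ elements. The element $n+1$ selects a subset $S_n\subset[n]$ with probability
\be
\P(S_n=S)=\frac{t_{|S|}}{\lambda_n},\qquad \lambda_n=\sum_{k}\binom nk t_k ,
\ee
and is placed above $S_n$ and its ancestors. The sets $S_n$ are independent \cite{RS,BL}. In transitive percolation, $t_k=(p/(1-p))^k$ and each element is selected independently with probability $p$.

I write
\be
K_n=|S_n|,\qquad p_n=\frac{\E K_n}{n},\qquad \kappa_n=\P(K_n\geq2),
\ee
so that $p_n$ is the probability that a given element is selected. For any $E\subset[n]$,
\be\label{sub}
\P(S_n\subset E)=\frac{\lambda_{|E|}}{\lambda_n},\qquad q_n\equiv1-p_n=\frac{\lambda_{n-1}}{\lambda_n}.
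\ee
The likelihood ratio $\P(K_{n+1}=k)/\P(K_n=k)$ is proportional to $1/(n+1-k)$, which increases with $k$. Hence $K_n$ increases stochastically with $n$, and
\be\label{mono}
\kappa_n\ \text{ and }\ np_n\ \text{ are nondecreasing.}
\ee
These facts remain true for $t_0=0$, as soon as $\lambda_n>0$.

I call a model \emph{merging} if $t_k>0$ for some $k\geq2$. In that case $\lambda_n\geq cn^2$ for some $c>0$, and $\kappa_n\to1$. Since $\binom jk\geq(j/z)^k\binom zk$ for $j\geq z$, one also has
\be\label{quad}
\lambda_j\geq\kappa_z\,(j/z)^2\,\lambda_z\qquad (j\geq z).
\ee

A \emph{post} is an element related to all the others, and it represents a bounce. Let me say that $x$ is \emph{picked before} $y$ if $x\in S_j$ for some $x\leq j<y$. By induction, $y$ lies above all earlier elements if every $x<y$ is picked before $y$. Likewise, $y$ lies below all later elements if and only if $S_j\not\subset[y-1]$ for every $j\geq y$.

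\section{Partial breaks}

Let me recall the definitions of \cite{DZ}. A \emph{partial break} is a pair of nonempty sets $(A,B)$ such that every element of $A$ precedes every element of $B$, the set $B$ contains its own future, and $A\cup B$ contains its own past. The set $B$ is the child universe. The complement $D$ of $A\cup B$ is unrelated to $B$ and plays the role of the surviving parent. When $D$ is empty, one speaks of a \emph{break}. A \emph{partial post} is an element $y$ such that anything unrelated to $y$ is also unrelated to all descendants of $y$.

If $A$ has $N$ elements, $r$ of which are maximal, the child grows with the couplings \cite{Sorkin,DZ}
\be\label{ren}
t_k^{(N)}=\sum_l\binom Nl t_{k+l}\qquad(k\geq1),
\ee
and with $t_0$ replaced by $\sum_k\binom{N-r}{k-r}t_k$.

\begin{theorem}\label{th1}
(i) In a merging model, almost surely, each element precedes all but finitely many elements. Every partial break is then a break, and every partial post is a post.

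(ii) If $t_1>0$ and $t_k=0$ for $k\geq2$, every element is a partial post and almost surely none is a post. All child universes have the same couplings $(t_1,t_1,0,\dots)$.
\end{theorem}

The only remaining model, in which $t_0$ is the sole nonzero coupling, produces no relations at all. Part (i) is close in spirit to the absence of infinite levels proved in \cite{BDGHS}, and to the study of the binary growth model in \cite{Georgiou}.\\

\textit{Proof.} (i) Fix $x$. For $n\geq x$, let $g_n$ be the number of elements of $C_n$ that are neither equal to $x$ nor above it.

Since $\sum_nt_0/\lambda_n<\infty$, almost surely $K_n\geq1$ from some stage $n_1\geq x$ on. Condition on the whole sequence $(K_n)$ and mark one uniformly chosen element in each $S_n$, $n\geq n_1$. The marked elements are independent and uniform in $[n]$. Color $x$ red, and color $n+1$ red when its marked element is red. This is a P\'olya urn, so the red fraction has a strictly positive limit. All red elements other than $x$ are above $x$. Thus, almost surely, $g_n\leq(1-\delta)n$ for large $n$, with a random $\delta>0$.

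Now remove the conditioning. Given $C_n$, the number $g_n$ increases by one with probability
\be
\frac{\lambda_{g_n}}{\lambda_n}\leq\frac{t_0+t_1g_n}{\lambda_n}+\frac{g_n^2}{n^2}.
\ee
Call this probability $(1+g_n)r_n$. Then $r_n\leq(c'+g_n)/n^2$ for a constant $c'$. The process $(1+g_n)/\prod_{j=x}^{n-1}(1+r_j)$ is a nonnegative martingale, so it is almost surely bounded. Eventually $r_n\leq(1-\delta/2)/n$, which gives $g_n=O(n^{1-\delta/2})$. This in turn gives $\sum r_n<\infty$, so $g_n$ is bounded.

Any two elements therefore have a common descendant. A common descendant of an element of $B$ and an element of $D$ would lie in $B$, which would force the latter into $A\cup B$. Hence $D$ is empty. The same observation applies to a partial post and an element unrelated to it.

(ii) Each element selects at most one element, so every past is a chain. If $y\prec x$ and $z$ is related to $x$, then $z$ is equal or related to $y$. Hence $y$ is a partial post. As $\sum t_0/(t_0+nt_1)=\infty$, there are infinitely many minimal elements. Each element lies above at most one of them, so there is no post. Finally $A$ is a chain, so $r=1$, and Eq.~(\ref{ren}) gives the stated couplings. \hfill$\Box$\\

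Baby universes thus exist only in forests, where they all have identical couplings and natural selection has nothing to act on.

\section{Transient baby universes}

Theorem~\ref{th1} is about the infinite future. A child that remained separated from its parent for a cosmological time would still be of physical interest. This is why I now consider partial breaks of the finite causet $C_n$.

\begin{theorem}\label{th2}
For all couplings and all $n,m\geq1$, the probability that $C_n$ has a partial break with $|B|>m$ and $|D|\geq m$ is at most
\be\label{bound}
n^3\exp\left(-\kappa_{\lceil n/2\rceil}\,m/12\right).
\ee
In a merging model, almost surely, every partial break of $C_n$ satisfies $\min(|B|,|D|)\leq49\ln n$ for all large $n$.
\end{theorem}

\textit{Proof.} I bound the expected number of such partial breaks. Fix the first-born element $y$ of $B$ and the size $b=|B|$, and condition on $C_y$. The set $A$ is necessarily the past of $y$. Put $a=|A|\geq1$ and $d=n-a-b=|D|$. Exactly $d_0=y-1-a$ elements of $D$ are born before $y$. There are at most $\binom{d+b-1}{b-1}$ choices for the labels of the other elements of $B$. Fix one of them, and fix a maximal element $\alpha$ of $A$.

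Consider a stage $y\leq j<n$ at which $i$ elements of $B$ and $e$ elements of $D$ are present.
\begin{itemize}
\item If $j+1\in D$, the set $S_j$ must avoid $B$. This has probability $\lambda_{a+e}/\lambda_j$.
\item If $j+1\in B$, the set $S_j$ must lie in $A\cup B$. It cannot lie in $A\setminus\{\alpha\}$, because $j+1$ is above $\alpha$. This has probability $(\lambda_{a+i}-\lambda_{a-1})/\lambda_j$.
\end{itemize}
The product of these probabilities does not depend on the order of the births. It is
\be
\frac{\prod_{i=1}^{b-1}(\lambda_{a+i}-\lambda_{a-1})\prod_{e=d_0}^{d-1}\lambda_{a+e}}{\prod_{j=a+d_0+1}^{a+d+b-1}\lambda_j}.
\ee
As $\lambda_j$ is nondecreasing, the second product in the numerator is at most $\prod_{j=a+d_0+1}^{a+d}\lambda_j$. For given $y$ and $b$, the conditional expected number is therefore at most
\be\label{prod}
\prod_{i=1}^{b-1}\frac{d+i}{i}\,\frac{\lambda_{a+i}-\lambda_{a-1}}{\lambda_{a+d+i}} .
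\ee

Let me now estimate one factor. Put $N=a+d+i$ and $M=d+i+1$. Take sets $E\subset Y\subset[N]$ of sizes $i+1$ and $M$, and let $J=|S_N\cap Y|$. By Eq.~(\ref{sub}), the ratio of $\lambda$'s in the factor is $\P(\emptyset\neq S_N\cap Y\subset E)$. Given $J=1$, this event has probability $(i+1)/M$. Given $J\geq2$, its probability is at most $(i+1)i/(M(M-1))$. The factor is thus at most
\be\label{factor}
\frac{i+1}{i}\left[1-\P(J\neq1)\,\frac{d}{d+i}\right].
\ee

I claim that $\P(J\neq1)\geq\kappa_N/3$. Given $K_N=K\geq2$, the variable $J$ is hypergeometric, with probabilities $P_k$. If $P_1>0$, then $R=N-M-K+1\geq0$ and
\be
\frac{P_0}{P_1}=\frac{R}{MK},\qquad\frac{P_2}{P_1}=\frac{(M-1)(K-1)}{2(R+1)}.
\ee
For $R=0$ the second ratio is at least $1/2$. For $R\geq1$ the product of the two ratios is at least $1/16$, so their sum is at least $1/2$. In both cases $P_1\leq2/3$, which proves the claim.

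At least $(b-1)/2$ indices satisfy $b/2\leq i\leq b-1$, and all of them have $N\geq n/2$. The sum of $d/(d+i)$ over these indices is at least
\be
\frac{(b-1)d}{2(b-1+d)}\geq\frac{\min(b-1,d)}4\geq\frac m4 .
\ee
By Eqs.~(\ref{mono}) and (\ref{factor}), the product (\ref{prod}) is at most $b\exp(-\kappa_{\lceil n/2\rceil}m/12)$. Summing over $y$ and $b$ gives Eq.~(\ref{bound}). For a merging model and $m=\lfloor49\ln n\rfloor$, this bound is summable in $n$, and the Borel--Cantelli lemma concludes the proof. \hfill$\Box$\\

The logarithm cannot be improved. Consider the couplings
\be
t_k=\prod_{i=1}^k\frac{24}{\ln(i+1)},
\ee
and set $u_i=24/(24+\ln(i+1))$. Given that exactly $k$ other elements are selected, an element is selected with probability $u_{k+1}$. As $u_i$ decreases, $S_j$ can be coupled so as to contain an independent selection of density $u_j$. By Chebyshev's inequality, $K_j>\sqrt j+1$ except with probability $o(u_j)$. It follows that $p_j\leq3u_j$ for large $j$.

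For large $y$, put $m=\lfloor(\ln y)/24\rfloor$ and $\ell=\lceil\ln^3y\rceil$. When $|j-y|\leq\ell$, one has $u_j\geq u\equiv1/(2m)$ and $p_j\leq4/m$. Consider three independent events:
\begin{itemize}
\item every $x$ with $y-\ell\leq x<y$ is picked before $y$;
\item $S_j$ meets $\{y,\dots,j\}$ for $y\leq j<y+m$;
\item $S_j$ avoids $\{y,\dots,y+m\}$ for $y+m\leq j<y+2m$.
\end{itemize}
By the coupling, each of the first two has probability at least
\be
\prod_{i\geq1}(1-e^{-ui})=\exp\Big(-\sum_{k\geq1}\frac1{k(e^{uk}-1)}\Big)\geq e^{-\pi^2/6u}.
\ee
By Eq.~(\ref{sub}), the third has probability at least $(1-4/m)^{m(m+1)}\geq e^{-5m}$. All three occur with probability at least $e^{-12m}\geq y^{-1/2}$. Along $y=\lfloor h^{3/2}\rfloor$, $h=1,2,\dots$, they eventually involve disjoint stages, and these probabilities have a divergent sum. They therefore occur infinitely often.

By the Borel--Cantelli lemmas, almost surely every $x$ is selected at some stage, and every large $x$ is picked before $x+\lceil\ln^3x\rceil$. For large $y$, the first event then puts $y$ above all of $[y-1]$. The sets $A=[y-1]$ and $B=\{y,\dots,y+m\}$ form a partial break of $C_{y+2m}$ with $|D|=m$. In this model $\min(|B|,|D|)$ thus reaches $(1/24-o(1))\ln n$ infinitely often.\\

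To fix ideas, take $n=10^{240}$, roughly the four-volume of the observable universe in Planck units. Assume only that $\kappa_{n/2}\geq1/2$, which means that the growth is no longer tree-like. The probability of a child and a parent that both exceed $5\times10^4$ elements is then less than $e^{-400}$. Cosmological natural selection, as formulated in \cite{DZ}, requires a dynamics outside the CSG family.

\section{Cosmic renormalization}

The bounces of the whole universe remain, and the question is where Eq.~(\ref{ren}) leads. The flow is generated by
\be
t_k^{(N+1)}=t_k^{(N)}+t_{k+1}^{(N)}\qquad(k\geq1),
\ee
the couplings being defined up to a common factor. Let me introduce
\be
\pi_k(N)=\frac{t_{k+1}^{(N)}}{t_k^{(N)}+t_{k+1}^{(N)}} .
\ee
Transitive percolation is characterized by $\pi_k=p$ for all $k$. The key remark is that $\pi_k(N)$ is itself a selection probability. It is the quantity $p_{N+1}$ of the \emph{shifted} model with couplings $(t_k,t_{k+1},\dots)$, whose normalization at stage $N$ is $t_k^{(N)}$. Equation~(\ref{mono}) therefore applies to it.

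If only finitely many couplings are nonzero, the flow converges to the fixed point $p=0$, which grows trees \cite{MORS}. All other trajectories are covered by the following statement, which remains informative when $\pi_k(N)\to0$.

\begin{theorem}\label{th3}
Assume that infinitely many couplings are nonzero, and fix $k\geq1$. Let $N_1$ be such that $t_k^{(N_1)}$, $t_{k+1}^{(N_1)}$ and $t_{k+2}^{(N_1)}$ are positive. Then
\be
\lim_{n\to\infty}\frac1n\sum_{N=N_1}^n\left|\frac{\pi_{k+1}(N)}{\pi_k(N)}-1\right|=0 .
\ee
\end{theorem}

\textit{Proof.} Write $a,b,c$ for $t_k^{(N)},t_{k+1}^{(N)},t_{k+2}^{(N)}$. The identity
\be\label{tele}
\frac{\pi_{k+1}(N)}{\pi_k(N)}-1=\frac1{\pi_k(N)}-\frac1{\pi_k(N+1)}
\ee
holds because both sides equal $(ac-b^2)/(b(b+c))$.

The number $e_N=(N+1)\pi_k(N)$ is the mean size of the selected set in the shifted model, so it is nondecreasing. It tends to infinity, because the total weight of the sizes below any fixed bound is a polynomial in $N$ of lower degree than the weight of some larger size. Monotonicity gives $1/\pi_k(N+1)\leq1/\pi_k(N)+1/e_N$. The absolute value of (\ref{tele}) therefore exceeds (\ref{tele}) itself by at most $2/e_N$. The sum telescopes and is at most $1/\pi_k(N_1)+2\sum_{N\leq n}1/e_N=o(n)$. \hfill$\Box$\\

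This proves the conjecture of \cite{MORS}, with ``rare'' understood as ``of density zero''. One can go further and compare the universes that are actually produced.

Suppose that $N+1$ is a post, and let $T_j$ be the part of $S_{N+j}$ that lies in $\{N+1,\dots,N+j\}$. The only condition that the post puts on the later growth is that every $T_j$ be nonempty. The $T_j$ are therefore independent. Identifying them with subsets of $[j]$, their laws are
\be
\mu_{N,j}(T)=\frac{t^{(N)}_{|T|}}{\lambda_{N+j}-\lambda_N},\qquad T\neq\emptyset .
\ee
This formula makes sense for every $N$ with $t_1^{(N)}>0$. Let $\Delta_m(N)$ be the total variation distance between $\mu_{N,1}\otimes\dots\otimes\mu_{N,m}$ and the same law for transitive percolation with $p=\pi_1(N)$. It bounds the difference in probability of any property of the post and its next $m$ elements. It also controls the first $m$ couplings up to normalization, since $\mu_{N,m}$ gives the size $k$ a weight proportional to $\binom mkt_k^{(N)}$.

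\begin{theorem}\label{th4}
For all couplings, all $m\geq1$, and all $n\geq n'$ with $t_1^{(n')}>0$,
\be\label{main}
\sum_{N=n'}^n\Delta_m(N)\leq m^4\left(1+\ln\frac{n+m}{n'+1}\right).
\ee
\end{theorem}

\textit{Proof.} Primes on $\lambda,S,K,p,q$ refer to the shifted model $(t_1,t_2,\dots)$. Thus $\lambda'_M=t_1^{(M)}$ and $p'_{N+1}=\pi_1(N)$. Put
\be
H=\sum_{M=n'+2}^{n+m}\frac1M\leq\ln\frac{n+m}{n'+1}.
\ee
In the next two estimates, $M$ runs over any interval within this range.

By Eq.~(\ref{mono}), $p'_M\geq p'_{M-1}-1/M$. Since $p'_M$ stays in $[0,1]$,
\be\label{var1}
\sum_M|p'_M-p'_{M-1}|\leq1+2H .
\ee
Next, two given elements are both left out of $S'_M$ with probability $q'_Mq'_{M-1}$. The variance of $K'_M/M$ is therefore
\begin{eqnarray}
v_M&=&q'_M(q'_{M-1}-q'_M)+q'_Mp'_{M-1}/M\nonumber\\
&\leq&\tfrac12\left(q'^{\,2}_{M-1}-q'^{\,2}_M\right)+1/M ,
\end{eqnarray}
and
\be\label{var2}
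\sum_Mv_M\leq\tfrac12+H .
\ee

Let $\nu_{N,h}$ be the law of the part of $S'_{N+h}$ that lies in $h$ given elements, so that $\nu_{N,h}(T)\propto t^{(N)}_{|T|+1}$. Let $\epsilon_{N,h}$ be its total variation distance from independent selection with probability $p'_{N+1}$. It vanishes for $h\leq1$.

For $h\geq2$ and $M=N+h$, I use the finite de Finetti argument of \cite{DF}. Given $K'_M$, the $h$ indicators are drawn without replacement from $M$ items. Drawing them with replacement changes the law by at most $h(h-1)/(2M)$, which bounds the probability of a repeated draw. For an event concerning $h$ independent trials of parameter $x$, the probability $\varphi(x)$ satisfies $|\varphi'|\leq h$ and $|\varphi''|\leq2h(h-1)$. A Taylor expansion around $p'_M=\E K'_M/M$ gives
\be
\epsilon_{N,h}\leq h(h-1)\Big(\frac1{2M}+v_M\Big)+h\,|p'_M-p'_{N+1}| .
\ee
The last difference is a sum of $h-1$ increments. For $h<m$, Eqs.~(\ref{var1}) and (\ref{var2}) then give
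\be\label{eps}
\sum_{N=n'}^n\epsilon_{N,h}\leq h(h-1)\,\frac{3+7H}{2}.
\ee

It remains to pass from $\nu$ to $\mu$. Choose a uniform element of $[j]$, and add to it a sample of $\nu_{N,j-1}$ on the other elements. The resulting law $\rho$ is proportional to $|T|\,t^{(N)}_{|T|}$. Reweighting it by $w(T)=1/|T|\in[1/j,1]$ gives $\mu_{N,j}$. The same construction, started from independent selection, gives a law $\bar\rho$ and then the percolation law $\bar\mu$. For any event $F$,
\be
\mu_{N,j}(F)-\bar\mu(F)=\frac{(\rho-\bar\rho)\big[w\,({\bf 1}_F-\bar\mu(F))\big]}{\rho[w]} ,
\ee
where square brackets denote integration. The integrand in the numerator takes its values in an interval of length one. The distance between $\mu_{N,j}$ and $\bar\mu$ is thus at most $j\,\epsilon_{N,j-1}$, and
\be\label{sumj}
\Delta_m(N)\leq\sum_{j=1}^mj\,\epsilon_{N,j-1}.
\ee
Equation~(\ref{main}) follows from Eq.~(\ref{eps}) and $\sum_{j\leq m}j(j-1)(j-2)\leq m^4/4$. \hfill$\Box$\\

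At most $m^4(1+\ln(n+m))/\varepsilon$ stages $N\leq n$ can have $\Delta_m(N)>\varepsilon$, whatever the couplings. The average of $\Delta_m(N)$ over $N\leq n$ tends to zero even for $m=\lfloor n^{1/5}\rfloor$. After a typical late bounce, a large initial portion of the new universe is therefore indistinguishable from transitive percolation. The parameter $p$ may however keep drifting with $N$.

The order $\ln n$ is attained. Take
\be\label{lac}
t_k=\begin{cases}1&\text{if }k\in\{0,1,2,4,8,\dots\},\\0&\text{otherwise.}\end{cases}
\ee
For $N=3s$ with $s=2^i$, the sum (\ref{ren}) is dominated by the couplings $t_s$ and $t_{2s}$. As $i\to\infty$ at fixed $k$,
\be
t_k^{(N)}\Big/\binom{3s}{s}\longrightarrow2^{-k}+2^k .
\ee
The first three limits, $5/2$, $17/4$ and $65/8$, are not in geometric progression. Hence $\Delta_3(3\cdot2^i)$ has a positive limit, and there are at least $\log_2n-O(1)$ exceptional stages below $n$.

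\section{Successive cycles}

The universe visits the flow only at its bounces, and these might be concentrated on the exceptional stages. The last result rules this out. Let $y_1<y_2<\dots$ be the posts. Given $m$ and $\varepsilon>0$, I call a stage $N$ \emph{anomalous} if $\Delta_m(N)>\varepsilon$. The cycle opened by $y_i$ is anomalous if the stage $y_i-1$ is.

\begin{theorem}\label{th5}
In any CSG model, almost surely on the event that there are infinitely many posts, the number of anomalous cycles among the first $L$ is at most
\be
\frac{4m^4}{\varepsilon}\log_2L+O(1).
\ee
\end{theorem}

The idea is that an anomalous stage forces the selection probability to be of order one for a long time afterwards, and many posts then follow. The second step extends an argument given for transitive percolation in \cite{ABBJ}. The selections of different elements are no longer independent here.

\begin{lemma}\label{lem}
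Consider a merging model and $0<c<1$. There is $c_1>0$ such that the following holds for large $n$, with $\ell=\lceil\ln^2n\rceil$. If $p_j\geq c$ for $n\leq j\leq2n$, there are events ${\cal G}_n$ and ${\cal L}_y$, $n+\ell\leq y\leq2n-\ell$, such that:
\begin{itemize}
\item $\P({\cal G}_n)\geq1-n^{-2}$ and $\P({\cal L}_y)\geq c_1$;
\item ${\cal L}_y$ depends only on the $S_j$ with $|j-y|\leq\ell$;
\item $y$ is a post on ${\cal G}_n\cap{\cal L}_y$.
\end{itemize}
\end{lemma}

\textit{Proof.} The event ${\cal G}_n$ imposes two conditions. First, each $x\leq2n-\ell$ belongs to one of the $\ell$ sets $S_j$ with $\max(x,n)\leq j<\max(x,n)+\ell$. This fails with probability at most $2n(1-c)^\ell$. Second, $S_j\not\subset[y-1]$ for every $y$ in the stated range and every $j\geq z\equiv y+\ell$. By Eqs.~(\ref{sub}) and (\ref{quad}), this fails for a given $y$ with probability at most
\be
\sum_{j\geq z}\frac{\lambda_{y-1}}{\lambda_j}\leq(1-c)^\ell\sum_{j\geq z}\frac{\lambda_z}{\lambda_j}\leq(1-c)^\ell\,\frac{z+1}{\kappa_z}.
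\ee
The total failure probability is $O(n^2(1-c)^\ell)$, which is at most $n^{-2}$ for large $n$.

The event ${\cal L}_y$ requires that (a) each $x$ with $y-\ell\leq x<y$ be picked before $y$, and (b) $S_j\not\subset[y-1]$ for $y\leq j<y+\ell$. Together with ${\cal G}_n$, this makes $y$ a post. Conditions (a) and (b) are independent, and (b) has probability at least $\prod_{i\geq1}(1-(1-c)^i)>0$.

For (a), fix an integer $h$ with $(2/c)(1-c/2)^h\leq1/2$. Condition on $j\in S_j$ for $y-h\leq j<y$, an event of probability at least $c^h$. The sets $S_j$ remain independent. In a conditioned set, any other element is selected with probability
\be
\frac{\E K_j(K_j-1)}{(j-1)\,\E K_j}\geq\frac{cj-1}{j-1}\geq\frac c2 .
\ee
An element $x$ with $y-\ell\leq x<y-h$ thus fails to be picked before $y$ with probability at most $(1-c/2)^{y-x}$. These probabilities add up to at most $1/2$, so (a) has probability at least $c^h/2$. \hfill$\Box$\\

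\textit{Proof of Theorem~\ref{th5}.} Models that are not merging have almost surely no post, so I assume that the model is merging. By Theorem~\ref{th4}, each block $I_r=[2^r,2^{r+1})$ with $r$ large contains at most $2m^4/\varepsilon$ anomalous stages.

Suppose that such a block contains an anomalous stage $N$, and put $n=2^{r+2}$. Comparing the probabilities of the empty set gives $\epsilon_{N,h}\leq h\max(p'_{N+h},p'_{N+1})$ for $h\geq1$. By Eq.~(\ref{sumj}), $p'_M\geq\varepsilon/m^3$ for some $M$ with $N<M\leq N+m$. For large $r$ this $M$ lies between $n/4$ and $3n/4$. Equation~(\ref{mono}) then gives
\be
p'_j\geq c_0\equiv\frac{\varepsilon}{8m^3}\qquad(M\leq j\leq2n).
\ee
Consequently $\lambda'_i\leq(1-c_0)^{j-i}\lambda'_j$ for $M\leq i\leq j\leq2n$.

Let me transfer this bound to the original model. One has $\lambda'_j=\lambda_{j+1}-\lambda_j=p_{j+1}\lambda_{j+1}$. Also $\lambda_M\leq\lambda'_M/p_{M+1}=O(n)\lambda'_M$, by Eq.~(\ref{mono}). For $n-1\leq j<2n$ and large $n$,
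\begin{eqnarray}
\lambda_{j+1}&=&\lambda_M+\sum_{i=M}^j\lambda'_i\nonumber\\
&\leq&\lambda'_j\Big[O(n)(1-c_0)^{n/4-1}+\frac1{c_0}\Big]\leq\frac{2\lambda'_j}{c_0}.
\end{eqnarray}
Hence $p_j\geq c_0/2$ throughout $[n,2n]$, and Lemma~\ref{lem} applies.

Take $\lfloor n/(4\ell)\rfloor$ values of $y$ spaced by $3\ell$. The corresponding events ${\cal L}_y$ are independent. By Chebyshev's inequality, $[n,2n]$ contains at least $\sqrt n$ posts except with probability $O(\ell/n)$. This is summable over $r$. Almost surely, therefore, every late block $I_r$ that contains an anomalous stage is followed by at least $2^{r/2}$ posts in $[2^{r+2},2^{r+3}]$.

Now consider the first $L$ posts. A late block that contains an anomalous stage and has $2^{r+3}\leq y_L$ must satisfy $2^{r/2}\leq L$. At most three further blocks meet $[1,y_L]$. The anomalous cycles thus lie in at most $2\log_2L+O(1)$ blocks, which proves the bound. \hfill$\Box$\\

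The model (\ref{lac}) shows that this logarithm is also optimal. For large $j$, some power of two lies in $[j/3,2j/3]$, and its binomial coefficient is exponentially larger than $\sum_{k\leq j/4}\binom jk$. Hence $p_j\geq1/5$ for large $j$. Apply Lemma~\ref{lem} with $n=2^{i+1}$ and $y=3\cdot2^i+1$. For large $i$ the events ${\cal L}_y$ are independent, and almost surely all but finitely many of the ${\cal G}_n$ occur. By the strong law of large numbers, a positive fraction of these $y$ are posts. For $m=3$ and small $\varepsilon$, all but finitely many of those posts open anomalous cycles. Since $y_L\geq L$, at least a constant times $\ln L$ of the first $L$ cycles are anomalous.\\

The two scenarios thus meet opposite fates. Branching universes are excluded in every CSG model that grows something richer than a forest. The self-tuning of a bouncing universe holds for all initial couplings: the beginning of a typical late cycle is described by a single parameter. Whether such a cycle can resemble a large, flat, three-dimensional space is a separate question, which these results do not address.

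\end{document}
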